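\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{condition}[theorem]{Condition}

\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\OO{\mathcal O}

\begin{document}

\title{Hilbert's 17th problem with $C^2$ squares in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every nonnegative polynomial in three variables is a sum of squares of rational functions of class $C^2$, regular outside a finite set. The same holds on every nonsingular real algebraic threefold. We also prove that a nonnegative real analytic function of three variables is locally a sum of squares of $C^2$ functions. Both statements are false in four variables, and we give an example showing that $C^2$ cannot be replaced by $C^{2,\alpha}$ for any $\alpha>1/2$.
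\end{abstract}

\maketitle

\section{Introduction}

Artin's solution of Hilbert's 17th problem \cite{Artin} writes a nonnegative real polynomial as a sum of squares of rational functions. From three variables on, there can be ``bad points,'' at which some denominator vanishes in every such representation; see \cite{Delzell,Benoist}. A rational function can nevertheless be differentiable at a zero of its denominator. For example, $x^5/(x^2+y^2)$ is of class $C^2$. Rational functions of class $C^k$ are the $k$-regulous functions of \cite{FHMM}, and they lead to the following form of Hilbert's problem.

\begin{question}\label{question}
For which $k$ is every nonnegative polynomial on $\RR^n$ a sum of squares of rational functions of class $C^k$?
\end{question}

For $n\le2$ there are no bad points \cite{ChoiLam,Delzell,Scheiderer}, and every $k$ is possible; see \cite{FMQ}. Kreisel observed that $k=0$ is possible for all $n$ (again see \cite{FMQ}). The best general result known to us is due to Banecki \cite{Banecki}, who obtains locally Lipschitz rational functions on any nonsingular variety.

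If the squares need not be rational, the Fefferman--Phong decomposition \cite{FP,Guan} provides functions of class $C^{1,1}$. Bony \cite{Bony} obtains $C^2$ functions in the plane, under a condition on fourth derivatives. Bony, Broglia, Colombini and Pernazza \cite{BBCP} show that $C^2$ is impossible in general for $n\ge4$. The obstruction is that a form of degree $2k$ which is a sum of squares of $C^k$ functions is a sum of squares of forms. This rules out $k=2$ in four variables, by the Choi--Lam quartic, and $k=3$ in three variables, by the Motzkin sextic.

For $n=3$ and $k=2$ this obstruction is absent, since Hilbert proved that a nonnegative ternary quartic form is a sum of squares of quadratic forms \cite{Hilbert}. That theorem does not settle the matter, because it concerns only the leading term at a single point. Near the real zeros of the leading term, the function has further structure at smaller scales, and the decompositions at all these scales must be made compatible. We show that they can be, which answers Question \ref{question} in dimension three.

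\begin{theorema}\label{thmA}
Let $X$ be a nonsingular real algebraic set of dimension $3$, for instance $\RR^3$, and let $f$ be a nonnegative regular function on $X$. Then $f=g_1^2+\dots+g_r^2$, where the $g_i$ are rational functions that are of class $C^2$ on $X$ and regular outside a finite set.
\end{theorema}

The same method applies to analytic functions.

\begin{theorema}\label{thmB}
Let $f$ be a nonnegative real analytic function on a real analytic manifold of dimension $3$. In a neighborhood of any compact set, $f$ is a finite sum of squares of $C^2$ functions that are smooth outside a finite set.
\end{theorema}

The proof has two parts. We first show that no bad point survives an infinite sequence of point blow-ups. We then blow down one point at a time. A decomposition on the blow-up descends to a $C^2$ decomposition if its restriction to the exceptional plane consists of quadratic forms. To approach this situation without changing the sum of squares, we rotate the decomposition by the Cayley transform of a skew-symmetric matrix of rational functions. Finding the rotation is then a linear problem.

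Example \ref{example} shows that neither theorem holds with $C^{2,\alpha}$ in place of $C^2$ when $\alpha>1/2$. We do not decide whether they hold for a fixed $\alpha\in(0,1/2]$, and we give no bound on the number of squares.

Section \ref{s-points} reduces Theorem \ref{thmA} to a statement at one point and gives the example. Section \ref{s-blowup} follows denominators through blow-ups. Section \ref{s-rotations} introduces the rotations and treats zeros of order two. Section \ref{s-down} contains the descent, and Section \ref{s-main} proves both theorems.

Tuples of functions are regarded as column vectors, so that $|g|^2$ is the sum of the squares of the entries of $g$. Points are real, and neighborhoods are Euclidean. The ring of rational functions regular at $p$ is $\OO_p$. A rational function is of class $C^k$ if it extends to a $C^k$ function. The irreducible components of $X$ are disjoint, so we take $X$ irreducible; we also take $f\ne0$. We write $\nabla^ju$ for the tuple of partial derivatives of order $j$, and $u\lesssim v$ if $u\le Cv$ for a constant $C$. Standard real algebraic geometry, including the \L ojasiewicz inequality, is used as in \cite{BCR}.

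\section{Reducing to points}\label{s-points}

Our induction needs some control of derivatives beyond the second. Given analytic coordinates near a point of $X$, put
\[
\sigma_f=\sum_{j\le3}|\nabla^jf|.
\]
A change of coordinates alters $\sigma_f$ by a factor that is locally bounded above and below.

\begin{definition}\label{defroot}
Let $f\ge0$ be regular on $X$, and let $N\ge2$. An \emph{$N$-root of $f$ at $p$} is a tuple $g$ of rational functions with $|g|^2=f$ that is of class $C^2$ near $p$, is regular on a punctured neighborhood of $p$, and satisfies there
\begin{equation}\label{eqroot}
\sigma_f^{\,j-2}\,|\nabla^jg|\lesssim1\qquad(2\le j\le N).
\end{equation}
We say that $f$ is \emph{tame at $p$} if it has an $N$-root at $p$ for every $N$.
\end{definition}

Any $C^N$ tuple satisfies \eqref{eqroot}. In particular, a sum of squares in $\OO_p$ is tame at $p$. Conversely, if $\sigma_f(p)>0$, then an $N$-root is of class $C^{N-1}$ near $p$. The estimate \eqref{eqroot} is preserved when $g$ is multiplied by a $C^N$ function. Since $\sigma_{uf}\lesssim\sigma_f$ for $u\in\OO_p$, it follows that tameness is preserved when $f$ is multiplied by a sum of squares in $\OO_p$.

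\begin{lemma}\label{glue}
Suppose that $f$ is tame at every point of a set $K\subseteq X$. For each $N$ there is one tuple that is an $N$-root of $f$ at every point of $K$, and is regular at all but finitely many points of a neighborhood of $K$.
\end{lemma}

\begin{proof}
For $p\in K$, choose an $N$-root $g_p=P_p/Q_p$, where $P_p$ is a tuple of polynomials and $Q_p$ has no zero in a punctured neighborhood of $p$. Set
\[
\varphi_p(\bar x)=\frac{Q_p(\bar x)^2}{Q_p(\bar x)^2+|\bar x-p|^{2M}}.
\]
Both $\varphi_p$ and $\varphi_pg_p$ are regular on $X\setminus\{p\}$. By the \L ojasiewicz inequality we can choose $M=M(p)$ so that $\varphi_p$ is of class $C^N$ and $\varphi_p(p)=1$.

The common zero set $Z$ of all the $Q_p$ is cut out by finitely many of them. Each point of $Z\cap K$ is isolated in $Z$, so $Z\cap K$ is finite. Hence there is a finite set $K_0\subseteq K$ such that $\Phi=\sum_{p\in K_0}\varphi_p^2$ is positive on $K$. The concatenation of the tuples $\varphi_{p'}\varphi_pg_p/\Phi$, for $p,p'\in K_0$, has the required properties.
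\end{proof}

It therefore suffices to prove tameness at each point. Before doing so, we show that little more than $C^2$ can be expected. Rescaling arguments of the following kind are used in higher dimensions in \cite{BBCP,KS}.

\begin{example}\label{example}
Let $f=(x^2+y^3)^2+y^2z^2(z^2-y)(y+z^2)^2$.
\end{example}

\begin{claim}
The polynomial $f$ is nonnegative. If $\alpha>1/2$, it is not a finite sum of squares of $C^{2,\alpha}$ functions in any neighborhood of $0$.
\end{claim}

\begin{proof}
Nonnegativity is clear when $y\le z^2$. When $y>z^2$, we have $z^2(y-z^2)\le y^2/4$ and $(y+z^2)^2\le4y^2$. So the second term is at least $-y^6$, while the first is at least $y^6$.

Suppose that $f=|g|^2$ with $g\in C^{2,\alpha}$, and let $G_t(x,y)=t^{-6}g(t^3x,t^2y,t)$. Then
\[
|G_t|^2=(x^2+y^3)^2+P(y),\qquad P(y)=y^2(1-y)(y+1)^2.
\]
By Taylor's formula, $t^{-3}\partial_xg(0,t^2y,t)=u_t(y)+O(t^{2\alpha-1})$ with $u_t$ affine in $y$. Thus, as $t\to0^+$,
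\[
G_t(x,y)=cx^2+u_t(y)x+v_t(y)+o(1),\qquad c=\tfrac12\partial_x^2g(0).
\]
For fixed $y$, the vectors $u_t(y)$ and $v_t(y)$ are bounded. Pass to a subsequence along which they converge for $y=-1,0,2$. At these values the limits satisfy
\[
|c|=1,\qquad|u(y)|^2+2c\cdot v(y)=2y^3,\qquad|v(y)|^2=y^6+P(y),
\]
and $u$ is affine. For $y=-1,0$ we get $|u(y)|^2\le2y^3+2|y|^3=0$, so $u=0$. Then $c\cdot v(2)=8$, whereas $|v(2)|^2=28$, a contradiction.
\end{proof}

\section{Denominators and blowing up}\label{s-blowup}

We use two classical facts. The first is Cassels' theorem \cite{Cassels}: over a field $K$ of characteristic $0$, a polynomial that is a sum of squares in $K(x)$ is a sum of squares in $K[x]$. The second is that if an irreducible real polynomial changes sign and divides $|P|^2$, for a tuple $P$ of polynomials, then it divides every entry of $P$ \cite[Theorem 4.5.1]{BCR}. Their first consequence is known \cite{ChoiLam,Delzell}.

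\begin{lemma}\label{denominators}
Let $f\in\RR[x,y,z]$ be nonnegative.
\begin{enumerate}
\item There is an identity $Q^2f=|P|^2$ with $P$ a tuple of polynomials and $0\ne Q\in\RR[y,z]$.
\item There is also such an identity in which $Q\in\RR[x,y,z]$ has finitely many real zeros.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the theorems of Artin and Cassels. Cancel the irreducible factors of $Q$ that change sign. Any other irreducible factor vanishes only at singular points of its curve, so we obtain a denominator $Q_1(y,z)$ with finitely many zeros in $\RR^2$. Similarly we obtain $Q_2(x,z)$. Then $Q_1^2+Q_2^2$ works in (2).
\end{proof}

Let $f\ge0$ be a polynomial vanishing to order $\mu$ at the origin; $\mu$ is even. A point of the exceptional plane of the blow-up of the origin is a direction, which we may take to be the $z$-axis. It is then the origin of a chart $\RR^3$, in which the \emph{strict transform} of $f$ is the nonnegative polynomial
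\begin{equation}\label{eqstrict}
z^{-\mu}f(xz,yz,z).
\end{equation}
Its order at the origin is at most $\mu$. As an element of the local ring, it is independent of the coordinates up to the square of a unit.

\begin{lemma}\label{terminate}
Let $f_0\in\RR[x,y,z]$ be nonnegative and let $p_0\in\RR^3$. For each $i$, let $p_{i+1}$ be a point of the exceptional plane of the blow-up of $p_i$, and let $f_{i+1}$ be the strict transform of $f_i$ there. If $f_i(p_i)=0$ for all $i$, then some $f_i$ is a sum of squares in $\OO_{p_i}$.
\end{lemma}

\begin{proof}
Discarding finitely many steps, we may assume that all the orders equal $\mu>0$. We choose coordinates at each $p_i$ so that $f_i(x,0,0)$ has order $\mu$ and $Q_i^2f_i$ is a sum of squares of polynomials, for some nonzero $Q_i\in\RR[y,z]$. For $i=0$, take general linear coordinates and apply Lemma \ref{denominators}.

Suppose this has been done at $p_i$. The direction $p_{i+1}$ is a zero of the leading form of $f_i$, so it is not the $x$-axis. A linear change of $(y,z)$ and a substitution $x\mapsto x+cz$ make it the $z$-axis, and preserve both properties. Define $f_{i+1}$ by \eqref{eqstrict}. The coefficient of $x^\mu$ is unchanged and $f_{i+1}$ has order $\mu$, so $f_{i+1}(x,0,0)$ has order $\mu$. We can take
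\[
Q_{i+1}(y,z)=z^{\mu/2}Q_i(yz,z).
\]

Thus, from $i=1$ on, the plane curves $Q_i=0$ are successive total transforms under point blow-ups. By embedded resolution of plane curves, $Q_i=0$ has normal crossings at the origin for large $i$. One of its branches is $z=0$, so there is at most one other complex branch. Every irreducible factor of $Q_i$ that vanishes at the origin therefore has nonzero gradient there, and changes sign. After these factors are cancelled, the denominator is a unit of $\OO_{p_i}$.
\end{proof}

\section{Rotations}\label{s-rotations}

The Cayley transform of a real skew-symmetric matrix $S$ is the orthogonal matrix
\[
U_S=(I+S)^{-1}(I-S)=2(I+S)^{-1}-I.
\]
The inverse always exists and has norm at most $1$. Hence $U_S$ is regular wherever $S$ is, and each derivative of the map $S\mapsto U_S$ is bounded.

\begin{definition}
Let $A$ and $B$ be tuples with $|A|^2=|B|^2$, not necessarily of the same length. Write $c=(A,B)$ and $c^*=(A,-B)$. A skew-symmetric matrix $S$ \emph{links $A$ to $B$} if $Sc=c^*$.
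\end{definition}

The equation $Sc=c^*$ says that $(I-S)(A,0)=(I+S)(0,B)$, that is,
\begin{equation}\label{eqrotate}
U_S(A,0)=(0,B).
\end{equation}
Where $c\ne0$, any skew-symmetric $S_0$ can be corrected to a link:
\begin{equation}\label{eqlink}
S=S_0+\frac{rc^T-cr^T}{|c|^2},\qquad r=c^*-S_0c.
\end{equation}
Indeed $r\cdot c=0$, so $Sc=S_0c+r=c^*$. At the simplest zeros we have the following substitute.

\begin{lemma}\label{locallink}
Let $\xi_1,\dots,\xi_n$ be coordinates near $0\in\RR^n$, let $m\ge1$, and let $v$ be either $(\xi_1)$ or $(\xi_1,\xi_2^m)$. If $A$ and $B$ are analytic and $|A|^2=|B|^2=|v|^2$, then an analytic matrix links $A$ to $B$ near $0$. If they are only of class $C^N$, with $N>m$, there is a link of class $C^{N-m-1}$.
\end{lemma}

\begin{proof}
On $\xi_1=0$, each entry of $c$ is zero in the first case, and divisible by $\xi_2^m$ in the second. By Taylor's formula, $c=Cv$ and $c^*=Dv$ for matrices $C,D$ that are analytic, respectively $C^{N-m}$. We have $|Cv|^2=2|v|^2$. Letting $\xi\to0$ along curves on which $v$ has a fixed direction gives $C(0)^TC(0)=2I$. So $L=(C^TC)^{-1}C^T$ is defined near $0$. It satisfies $Lc=v$, and $\Pi=L^TC^T$ is the orthogonal projection onto the image of $C$.

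The vector $C^Tc^*$ is orthogonal to $v$, since $c\cdot c^*=0$. If $v$ has one entry, then $C^Tc^*=0$, and we put $T=0$. Otherwise the second entry of $C^Tc^*$ vanishes on $\xi_1=0$. Writing it as $-\lambda\xi_1$, we find that the first entry is $\lambda\xi_2^m$. In both cases $C^Tc^*=Tv$ for a skew-symmetric $T$ of the required class. Put $W=(I-\Pi)DL$. Then
\[
L^TTLc=\Pi c^*,\qquad Wc=(I-\Pi)c^*,\qquad W^Tc=0,
\]
so $L^TTL+W-W^T$ is a link.
\end{proof}

At a zero of order two, the splitting lemma gives a sum of squares of power series, as in \cite{Benoist}. We now rotate a rational decomposition so that it approximates this one.

\begin{lemma}\label{ordertwo}
A nonnegative polynomial on $\RR^3$ is tame at every point where its order is at most $2$.
\end{lemma}

\begin{proof}
Take the point to be $0$. If $f(0)=0$, there are analytic coordinates in which $f=\xi_1^2+f_1(\xi_2,\xi_3)$. A nonnegative analytic germ in two variables is a sum of squares of analytic germs \cite{BR}. So, whether or not $f(0)=0$, there is an analytic tuple $B$ near $0$ with $|B|^2=f$. Let $A=P/Q$, with $P$ and $Q$ as in Lemma \ref{denominators}(2).

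At every $p\ne0$ close to $0$, there is an analytic germ linking $A$ to $B$. If $f(p)>0$, use \eqref{eqlink}. If $f(p)=0$, then $f$ has the form $\xi_1^2$ or $\xi_1^2+\xi_2^{2m}$ in suitable coordinates at $p$, because the singularities of a reduced plane curve are isolated. So Lemma \ref{locallink} applies.

Consider the sheaf of analytic functions $\varphi$ such that $\varphi\,Qc^*=T\,Qc$ for some analytic skew-symmetric $T$. As a quotient of coherent submodules of a free module, it is a coherent ideal sheaf. We have just seen that it has no real zeros in a punctured neighborhood of $0$. The sum $\varphi$ of the squares of generators of its stalk at $0$ therefore has no zeros in a punctured neighborhood either. We obtain a link $S=T/\varphi$, with $\varphi\gtrsim|\bar x|^e$ for some $e$.

For large $M$, let $S_M$ be obtained by replacing $T$ and $\varphi$ by their Taylor polynomials of degree $M$ in $x,y,z$. It is rational, skew-symmetric, and regular on a punctured neighborhood of $0$. Given $N$, there is $b$, independent of $M$, such that the derivatives of order at most $N$ of $A$, $S$ and $S_M$ are $O(|\bar x|^{-b})$, while those of $S-S_M$ are $O(|\bar x|^{M-b})$. Let $g=U_{S_M}(A,0)$, so that $|g|^2=f$. By \eqref{eqrotate},
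\[
g-(0,B)=(U_{S_M}-U_S)(A,0).
\]
For large $M$, all derivatives of order at most $N$ of the right side tend to $0$ at the origin. Thus $g$ is of class $C^N$, and is an $N$-root.
\end{proof}

\section{Blowing down}\label{s-down}

Let $E=\RR\mathbb P^2$ be the exceptional plane of the blow-up of $0\in\RR^3$, and write $t=|\bar x|$. Both $E$ and the blow-up are isomorphic to nonsingular real algebraic sets. This section is carried out under the following hypothesis.

\begin{condition}\label{cond}
The polynomial $f\ge0$ has order at least $4$ at $0$, and the regular function $F=f/t^4$ on the blow-up is tame at every point of $E$.
\end{condition}

Fix $N\ge3$; our aim is an $N$-root of $f$ at $0$. Let $N'$ be sufficiently large in terms of $N$ and $f$. By Lemma \ref{glue}, there is a tuple $G$ that is an $N'$-root of $F$ at every point of $E$. Near $E$, it is regular outside a finite subset of $E$. Put $G_0=G|_E$.

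We regard functions on $E$ as even functions on $\RR^3\setminus\{0\}$, homogeneous of degree $0$. For a function $u$ on a punctured neighborhood of $0$, let
\[
[u]_j=t^j|\nabla^ju|.
\]
In polar coordinates $\bar x=t\omega$, this quantity is controlled by the derivatives of $u$ of order at most $j$ with respect to $t\partial_t$ and $\omega$. All estimates below are for small $t$, and all limits as $t\to0$ are uniform in $\omega$.

Let $f_4$ be the homogeneous part of $f$ of degree $4$. If $f_4\ne0$, let $\Sigma\subseteq E$ be the common zero set of its third derivatives. These are linear forms, so $\Sigma$ is empty, a point, or a line. The form $f_4$ is invariant under translation in the directions of $\Sigma$. Being nonnegative, it has order at most $2$ at every point of $E\setminus\Sigma$. Let $w$ be the distance to $\Sigma$ in $E$, with $w=1$ if $\Sigma$ is empty.

\begin{lemma}\label{estimates}
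Let $s=\sigma_f/t$.
\begin{enumerate}
\item $[G-G_0]_j\lesssim t$ for $j\le1$, and $[G-G_0]_2\to0$ as $t\to0$.
\item $s\lesssim1$, and $s^{j-2}[G]_j\lesssim1$ for $2\le j\le N'$.
\item If $f_4\ne0$, then $s\lesssim w+t$, the tuple $G_0$ is of class $C^{N'-1}$ on $E\setminus\Sigma$, and $[G_0]_j\lesssim w^{2-j}$ for $0\le j<N'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $G$ is a $C^2$ function of $(t,\omega)$ up to $t=0$. From $f=t^4F$ we get $s\lesssim\sum_{j\le3}[F]_j\lesssim\sigma_F$, where $\sigma_F$ is computed in finitely many charts of the blow-up. So (2) follows from \eqref{eqroot} for $G$.

Suppose that $f_4\ne0$. Then $\sum_{j\le3}[f_4/t^4]_j$ is comparable to $w$. This gives $s\lesssim w+t$, and also $\sigma_F\gtrsim w$ on $E$. The latter implies the assertions about $G_0$ for $j\ge2$. Finally, $|G_0|^2=f_4/t^4\lesssim w^4$, so the $C^2$ tuple $G_0$ vanishes on $\Sigma$ together with its gradient. This gives the cases $j=0,1$.
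\end{proof}

We first find the required rotation on $E$ itself.

\begin{lemma}\label{onE}
Suppose that $f_4\ne0$. There are a tuple $q$ of quadratic forms and a skew-symmetric matrix $S$ of rational functions on $E$ such that:
\begin{enumerate}
\item $S$ is continuous on $E$, regular outside a finite set, and of class $C^N$ on $E\setminus\Sigma$;
\item $[S]_j\lesssim w^{-j}$ for $j\le N$;
\item $U_S(G_0,0)=(0,q/t^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $f_4=h^2k$, where $h^2$ collects the irreducible factors that change sign. The form $k$ is nonnegative and has finitely many zeros in $E$. Put $A=t^2G_0/h$, so that $|A|^2=k$. By the cancellation property recalled in Section \ref{s-blowup}, $A$ is regular wherever $G_0$ is. Off $\Sigma$ the zeros of $h$ are simple, so $A$ is of class $C^{N'-2}$ there.

In each case below we choose $q$ with $|q|^2=f_4$, and a regular skew-symmetric matrix $S_0$ on $E$. Then $B=q/h$ is a tuple of forms with $|B|^2=k$, and we define $S$ by \eqref{eqlink}, in which $|c|^2=2k$. This matrix is homogeneous of degree $0$ and regular outside a finite subset of $E$. It satisfies (3), by \eqref{eqrotate}. It remains to examine $S$ near $\Sigma$ and near the zeros of $k$.

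\subsubsection*{Case 1: $\Sigma$ is empty}
Choose $q$ by Hilbert's theorem on ternary quartics. A zero of $k$ is isolated and has order $2$. After dehomogenizing, we therefore have $k=\xi_1^2+\xi_2^{2m}$ in suitable analytic coordinates. Lemma \ref{locallink} gives a local link $\hat S$ of class $C^{N'-m-3}$.

Choose $S_0$ to have the same jet of order $N'-m-3$ as $\hat S$ at each of these finitely many points. Then the jet of this order of $r=(\hat S-S_0)c$ vanishes, while $k\gtrsim|\xi|^{2m}$. If $N'$ is large enough, $S-S_0$ extends by zero to a $C^N$ function.

\subsubsection*{Case 2: $\Sigma$ is a point}
Take $\Sigma=(0:0:1)$, so that $f_4$ is a form in $x,y$. Then $h$ is a product of $e\le2$ pairwise independent linear forms in $x,y$, and $k$ is a positive definite binary form of degree $4-2e$. Work in the plane $z=1$, near its origin. There $t^2G_0$ is of class $C^2$ and has norm $O(w^2)$. Let $q(x,y)$ be its Taylor polynomial of degree $2$. It is homogeneous, and comparison of leading terms gives $|q|^2=f_4$.

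The difference $\psi=t^2G_0-q$ vanishes on the lines $h=0$, and
\[
\psi=o(w^2),\qquad\nabla\psi=o(w),\qquad\nabla^j\psi=O(w^{2-j})\quad(j<N').
\]
Applying Taylor's formula across each line, in a sector containing no other line, we get
\[
\psi/h=o(w^{2-e}),\qquad\nabla^j(\psi/h)=O(w^{2-e-j})\quad(j\le N).
\]
Here $A$ and $B$ have the same length. Take for $S_0$ the constant matrix $(u,v)\mapsto(v,-u)$. Then $r=(\psi/h,\psi/h)$. Also $|c|$ is comparable to $w^{2-e}$, and $\nabla^jc=O(w^{2-e-j})$. So $S$ tends to $S_0$ at $\Sigma$ and satisfies (2).

\subsubsection*{Case 3: $\Sigma$ is a line}
Now $f_4=\ell^4$ for a linear form $\ell$. Take $h=q=\ell^2$, $k=1$ and $S_0=0$. Since $G_0$ is of class $C^2$ and vanishes on $\Sigma$ with its gradient, $A=t^2G_0/\ell^2$ is continuous on $E$. Lemma \ref{estimates} gives $[A]_j\lesssim w^{-j}$. The entries of $S$ are polynomials in those of $A$, so (1) and (2) follow.
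\end{proof}

As a function on $\RR^3\setminus\{0\}$, the matrix $S$ may be singular along rays. The next lemma removes these singularities, at an angular scale that shrinks slowly with $t$.

\begin{lemma}\label{extend}
Let $S$ be as in Lemma \ref{onE}. There are an integer $L\ge3$ and a skew-symmetric matrix $\tilde S$, regular on $\RR^3\setminus\{0\}$, such that $\tilde S-S\to0$ as $t\to0$, and
\[
[\tilde S]_j\lesssim\Lambda^{-j}\quad(j\le N),\qquad\text{where }\Lambda=w+t^{1/L}.
\]
\end{lemma}

\begin{proof}
Let $P$ be the finite set where $S$ is not regular, and let $Y=\Sigma\cup P$. The restriction $S|_\Sigma$ is regular, since a bounded rational function on a projective line is regular. Choose a regular skew-symmetric $S_1$ on $E$ that equals $S$ on $\Sigma$ and has the same $N$-jet as $S$ at each point of $P\setminus\Sigma$. Then $R=S-S_1$ is continuous and vanishes on $Y$.

Choose $d\ge0$ on $E$, comparable to the distance to $Y$, with $d^2$ regular; take $d=1$ if $Y$ is empty. Then $d\lesssim w$. Using Lemma \ref{onE}(2) near $\Sigma$, and Taylor's formula near $P\setminus\Sigma$, we have
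\begin{equation}\label{eqR}
[R]_j\lesssim d^{-j}(d/w)^N\qquad(j\le N).
\end{equation}
Let $\Delta\ge0$ be regular on $E$, with zeros only in $P$, such that $\Delta R$ is regular. Choose $m\ge1$ with $\Delta\gtrsim d^m$, and $L\ge3$ with $2L\ge m(N+1)$. Define
\[
\chi=\frac{d^{2L}}{d^{2L}+t^2},\qquad\chi'=\frac{\Delta}{\Delta+t^4},\qquad\tilde S=S_1+\chi\chi'R.
\]
This matrix is regular on $\RR^3\setminus\{0\}$. By continuity, it is enough to estimate it where $d>0$.

We have $\chi=\theta(\log(d^{2L}/t^2))$ and $\chi'=\theta(\log(\Delta/t^4))$, where $\theta(u)=1/(1+e^{-u})$. Each derivative of $\theta$ is bounded by a multiple of $\min(\theta,1-\theta)$. For $j\ge1$ we have $[\log d^2]_j\lesssim d^{-j}$ and $[\log\Delta]_j\lesssim d^{-mj}$. Hence
\[
[\chi]_j\lesssim\chi d^{-j},\qquad[1-\chi']_j\lesssim(1-\chi')d^{-mj}.
\]
Together with \eqref{eqR}, and with $\chi\lesssim\min(1,w^{2L}/t^2)$, this gives for $j\le N$
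\begin{gather*}
[\chi R]_j\lesssim\chi w^{-j}\lesssim\Lambda^{-j},\\
[(1-\chi')\chi R]_j\lesssim(1-\chi')\chi d^{-mj}\le\frac{t^4}{\Delta}\cdot\frac{d^{2L}}{t^2}\cdot d^{-mj}\lesssim t^2.
\end{gather*}
These prove the bounds on $\tilde S$. Finally, $S-\tilde S=(1-\chi)R+(1-\chi')\chi R$. The first term tends to $0$ because $R$ is small near $Y$, and $\chi\to1$ uniformly outside any neighborhood of $Y$. The second is $O(t^2)$.
\end{proof}

\begin{proposition}\label{descent}
If Condition \ref{cond} holds, then $f$ is tame at $0$.
\end{proposition}

\begin{proof}
If $f_4=0$, then $G_0=0$, and we take $g=t^2G$. By Lemma \ref{estimates}(1), $\nabla^jg=o(t^{2-j})$ for $j\le2$, so $g$ is of class $C^2$. Lemma \ref{estimates}(2) gives \eqref{eqroot}.

Suppose that $f_4\ne0$. Write $U=U_S$ and $\tilde U=U_{\tilde S}$, and set
\[
g=t^2\,\tilde U(G,0).
\]
This is a rational tuple, regular on a punctured neighborhood of $0$, with $|g|^2=f$. The chain rule gives $[\tilde U]_j\lesssim\Lambda^{-j}$ and $[U]_j\lesssim w^{-j}$ for $j\le N$.

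We first show that $g$ is of class $C^2$. By Lemma \ref{onE}(3),
\begin{equation}\label{eqsplit}
\frac{g-(0,q)}{t^2}=\tilde U(G-G_0,0)+(\tilde U-U)(G_0,0).
\end{equation}
Let $j\le2$. By Lemma \ref{estimates}(1), the quantity $[\,\cdot\,]_j$ of the first term is bounded by a multiple of $[G-G_0]_2+t\Lambda^{-2}$. This tends to $0$, since $t\Lambda^{-2}\le t^{1-2/L}$.

For the second term, we know that $\tilde U-U\to0$ uniformly and that $[\tilde U-U]_3\lesssim w^{-3}$. Interpolate between these two bounds on balls whose radius is a small multiple of $tw$. This gives $w^i[\tilde U-U]_i\to0$ for $i\le2$. As $[G_0]_i\lesssim w^{2-i}$, the quantity $[\,\cdot\,]_j$ of the second term also tends to $0$, uniformly on $w>0$. The left side of \eqref{eqsplit} is smooth for small $t>0$, so its estimates extend to $w=0$. Thus $\nabla^j(g-(0,q))=o(t^{2-j})$ for $j\le2$, and $g$ is of class $C^2$.

It remains to check \eqref{eqroot}. For $2\le j\le N$, the Leibniz rule and $\sigma_f=ts$ give
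\[
\sigma_f^{\,j-2}|\nabla^jg|\lesssim\sum_{i+l\le j}s^{j-2}\Lambda^{-i}[G]_l.
\]
By Lemma \ref{estimates}, $s\lesssim\Lambda\lesssim1$. The terms with $l\ge2$ are therefore bounded, by Lemma \ref{estimates}(2). For $l\le1$ we have $[G]_l\lesssim w^{2-l}+t\lesssim\Lambda^{2-l}$, so the corresponding term is at most a multiple of $\Lambda^{j-i-l}$. Hence $g$ is an $N$-root, and $N$ was arbitrary.
\end{proof}

\section{Main result}\label{s-main}

By Lemma \ref{glue} with $K=X$, Theorem \ref{thmA} is a consequence of the following local statement.

\begin{theorem}\label{main}
A nonnegative regular function on a nonsingular real algebraic set $X$ of dimension $3$ is tame at every point.
\end{theorem}

\begin{proof}
We begin with a polynomial $f_0$ on $\RR^3$, and reduce to this case afterward. Suppose that $f_0$ is not tame at $p_0$, which we take to be the origin. By Lemma \ref{ordertwo}, its order $\mu$ is at least $4$. By Proposition \ref{descent}, $f_0/t^4$ is not tame at some $p_1\in E$. In the chart of \eqref{eqstrict},
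\[
\frac{f_0}{t^4}=\left(\frac{z^{(\mu-4)/2}}{1+x^2+y^2}\right)^{2}f_1,
\]
where $f_1$ is the strict transform. So the polynomial $f_1$ is not tame at $p_1$. Repeating the argument gives an infinite sequence of strict transforms $f_i$, each vanishing at $p_i$ and not tame there. By Lemma \ref{terminate}, one of them is a sum of squares in $\OO_{p_i}$, and hence is tame. This contradiction proves the theorem for polynomials on $\RR^3$.

Now let $X\subseteq\RR^m$ be arbitrary, and let $p\in X$. Multiplying by the square of a denominator, we may assume that $f$ is a polynomial function.

\begin{claim}
There are a linear map $\pi:\RR^m\to\RR^3$, restricting to a local diffeomorphism of $X$ at $p$, and a nonnegative polynomial $H$ on $\RR^3$, such that $f=u\cdot(H\circ\pi)$ with $u$ a sum of squares in $\OO_p$.
\end{claim}

\begin{proof}
Let $Z_1,\dots,Z_r$ be the $\RR$-irreducible components through $p$ of the divisor of $f$ in the complexification of $X$, with multiplicities $m_i$. Choose $\pi$ general. It is then \'etale on $X$ at $p$ and finite on each $Z_i$. Moreover $p$ is the only complex point of $Z_i$ over $\pi(p)$, since the cone over $Z_i$ with vertex $p$ has dimension at most $3$. So $\pi$ maps $Z_i$ birationally onto a surface $H_i=0$, with $H_i$ real and irreducible, and $H_i\circ\pi$ is a reduced equation of $Z_i$ at $p$. Put $H=\prod H_i^{m_i}$. Then $f=u\cdot(H\circ\pi)$ with $u$ a unit of $\OO_p$.

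If $H_i$ changes sign, then the function field of $Z_i$ is formally real. Since $f$ is a sum of squares of rational functions, $m_i$ is then even. Changing the sign of $H$ if necessary, we thus have $H\ge0$, and $u\ge0$ wherever it is defined on $X$. After multiplication by the square of a unit, $u$ is a nonnegative polynomial function. The Positivstellensatz gives $s_1u=u^{2k}+s_2$, with $s_1,s_2$ sums of squares of polynomials. Then $s_1(p)\ne0$, and $u=s_1(u^{2k}+s_2)/s_1^2$ is a sum of squares in $\OO_p$.
\end{proof}

An $N$-root of $H$ at $\pi(p)$ pulls back to an $N$-root of $H\circ\pi$ at $p$. So $H\circ\pi$ is tame at $p$, and hence so is $f$.
\end{proof}

For analytic functions we no longer have to keep the construction rational, which simplifies most steps.

\begin{proof}[Proof of Theorem \ref{thmB}]
In Definition \ref{defroot}, drop rationality and replace ``regular'' by ``smooth.'' Lemma \ref{glue} then holds for compact $K$, using smooth cutoff functions $\varphi_i$ with $\sum\varphi_i^2=1$ near $K$. At a point of order at most $2$, the analytic tuple $B$ in the proof of Lemma \ref{ordertwo} is already an $N$-root.

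The proofs of Lemmas \ref{estimates} and \ref{onE} are unchanged, with the assertions of rationality and regularity omitted. In Lemma \ref{extend}, take $L=3$ and
\[
\tilde S(\bar x)=\int_{\RR^3}S(\bar x+t^{4/3}\bar v)\,\kappa(\bar v)\,d\bar v,
\]
where $\kappa$ is a smooth probability density supported in the unit ball. This is smooth for small $t>0$, and $\tilde S-S\to0$ by the uniform continuity of $S$ on $E$. To bound $[\tilde S]_j$, differentiate $S$ where $w$ exceeds a large multiple of $t^{1/3}$. Elsewhere, change variables and differentiate the kernel. The resulting bounds are $w^{-j}$ and $t^{-j/3}$, as required. So Proposition \ref{descent} holds.

It remains to prove Lemma \ref{terminate} for analytic germs. A factor of $Q_i$ defining a smooth real branch can be cancelled as before. So the same proof applies once we have an analytic identity $Q(y,z)^2f=|P|^2$ with $Q\ne0$, in coordinates in which $f(x,0,0)\not\equiv0$.

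By Weierstrass preparation, $f=u^2W$ with $u$ a unit and $W=\prod W_i^{m_i}$, where the $W_i$ are distinct irreducible Weierstrass polynomials in $x$. Let $K$ be the fraction field of $\RR\{y,z\}$. Each $W_i$ is prime in $\RR\{x,y,z\}$, with residue field $K[x]/(W_i)$. By Risler's theorem \cite{Risler}, a nonnegative analytic germ is a sum of squares of meromorphic germs. Hence $m_i$ is even whenever this residue field is formally real. So the monic polynomial $W$ has no root of odd multiplicity in any real closure of $K$, and is therefore positive in every ordering of $K(x)$. By the Artin--Schreier theorem it is a sum of squares in $K(x)$, and by Cassels' theorem in $K[x]$. Clearing denominators gives the identity.

The first paragraph of the proof of Theorem \ref{main} now shows that $f$ is tame at every point. Gluing over the compact set completes the proof.
\end{proof}

\begin{thebibliography}{FHMM16}

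\bibitem[Art27]{Artin} E. Artin, \emph{\"Uber die Zerlegung definiter Funktionen in Quadrate}, Abh. Math. Sem. Univ. Hamburg \textbf{5} (1927), 100--115.

\bibitem[Ban23]{Banecki} J. Banecki, \emph{Extensions of $k$-regulous functions from two-dimensional varieties}, arXiv:2303.02481.

\bibitem[Ben21]{Benoist} O. Benoist, \emph{On the bad points of positive semidefinite polynomials}, arXiv:2103.16134.

\bibitem[BCR98]{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem[BR75]{BR} J. Bochnak and J.-J. Risler, \emph{Le th\'eor\`eme des z\'eros pour les vari\'et\'es analytiques r\'eelles de dimension $2$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{8} (1975), 353--363.

\bibitem[Bon05]{Bony} J.-M. Bony, \emph{Sommes de carr\'es de fonctions d\'erivables}, Bull. Soc. Math. France \textbf{133} (2005), 619--639.

\bibitem[BBCP06]{BBCP} J.-M. Bony, F. Broglia, F. Colombini and L. Pernazza, \emph{Nonnegative functions as squares or sums of squares}, J. Funct. Anal. \textbf{232} (2006), 137--147.

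\bibitem[Cas64]{Cassels} J. W. S. Cassels, \emph{On the representation of rational functions as sums of squares}, Acta Arith. \textbf{9} (1964), 79--82.

\bibitem[CL77]{ChoiLam} M. D. Choi and T. Y. Lam, \emph{An old question of Hilbert}, Queen's Papers in Pure and Appl. Math. \textbf{46} (1977), 385--405.

\bibitem[Del80]{Delzell} C. N. Delzell, \emph{A constructive, continuous solution to Hilbert's 17th problem, and other results in semi-algebraic geometry}, Ph.D. thesis, Stanford University, 1980.

\bibitem[FP78]{FP} C. Fefferman and D. H. Phong, \emph{On positivity of pseudo-differential operators}, Proc. Nat. Acad. Sci. U.S.A. \textbf{75} (1978), 4673--4674.

\bibitem[FHMM16]{FHMM} G. Fichou, J. Huisman, F. Mangolte and J.-P. Monnier, \emph{Fonctions r\'egulues}, J. Reine Angew. Math. \textbf{718} (2016), 103--151.

\bibitem[FMQ14]{FMQ} G. Fichou, J.-P. Monnier and R. Quarez, \emph{Continuous functions in the plane regular after one blowing-up}, arXiv:1409.8223.

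\bibitem[Gua97]{Guan} P. Guan, \emph{$C^2$ a priori estimates for degenerate Monge--Amp\`ere equations}, Duke Math. J. \textbf{86} (1997), 323--346.

\bibitem[Hil88]{Hilbert} D. Hilbert, \emph{\"Uber die Darstellung definiter Formen als Summe von Formenquadraten}, Math. Ann. \textbf{32} (1888), 342--350.

\bibitem[KS21]{KS} L. Korobenko and E. T. Sawyer, \emph{Sum of squares I: scalar functions}, arXiv:2107.12840.

\bibitem[Ris76]{Risler} J.-J. Risler, \emph{Le th\'eor\`eme des z\'eros en g\'eom\'etries alg\'ebrique et analytique r\'eelles}, Bull. Soc. Math. France \textbf{104} (1976), 113--127.

\bibitem[Sch01]{Scheiderer} C. Scheiderer, \emph{On sums of squares in local rings}, J. Reine Angew. Math. \textbf{540} (2001), 205--227.

\end{thebibliography}

\end{document}
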